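\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Strategy-proof allocation mechanisms\\ without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Satterthwaite and Sonnenschein (1981) proved that a strategy-proof and non-bossy mechanism, defined on an open set of smooth utility functions, behaves like a serial dictatorship wherever the mechanism is itself smooth. We settle whether smoothness of the mechanism can be dropped. For public outcomes it can: every strategy-proof mechanism, on an arbitrarily small open domain, is locally dictatorial on an open dense set and is differentiable almost everywhere. Neither continuity nor measurability is assumed. For private goods it cannot: with two agents and two goods, there is a locally Lipschitz, strategy-proof, and non-bossy mechanism that has no dictator on any open set. The first-order form of their theorem holds almost everywhere for all locally Lipschitz mechanisms, and fails almost everywhere for a mechanism that is locally H\"older of every exponent below one.
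\end{abstract}

\section{Introduction}

The theorem of Gibbard (1973) and Satterthwaite (1975) concerns a designer who must allow for all preferences. In economic applications the designer knows much more. Utility functions are smooth and concave, and they may be known up to a small error. Satterthwaite and Sonnenschein (1981) sought a theorem of equal generality for this situation. They asked only that the domain be an open set of twice continuously differentiable utility functions, and they imposed no efficiency or range condition. They proved that, under a strategy-proof and non-bossy mechanism, the relation ``agent $i$ affects agent $j$'' is acyclic at each regular profile. The agents thus form a local hierarchy, at whose top is an agent whom nobody affects.

Regularity includes continuous differentiability of the mechanism. This is an assumption on the object that the designer chooses, and incentives do not imply it. A strategy-proof mechanism may be discontinuous on a dense set, in which case the theorem says nothing about it. Later work avoided smoothness by assuming a large domain (Barber\`a and Peleg, 1990; Zhou, 1991; Moreno and Moscoso, 2013) or by adding axioms such as anonymity or efficiency (Barber\`a and Jackson, 1995; Momi, 2017). To our knowledge, it has remained open whether the original conclusion is a consequence of incentives alone.

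We answer this question. The answer depends on whether the agents care about one common outcome or about private bundles.

Theorem~\ref{T:public} covers public outcomes. Every strategy-proof mechanism on an open domain is locally dictatorial on an open dense set of profiles. The theorem has no other hypothesis, and it allows any number of agents and any dimension. Proposition~\ref{P:diff} adds that every such mechanism is differentiable at almost every profile.

Theorems~\ref{T:lip} and~\ref{T:counter} cover private goods, where two readings of the hierarchy come apart. In the first, the mechanism is a serial dictatorship on a neighborhood of a typical profile. In the second, the derivative of the mechanism is block triangular at a typical profile. The first reading can fail at every profile, even for a locally Lipschitz mechanism. The second holds almost everywhere for each locally Lipschitz mechanism, and no H\"older condition can replace the Lipschitz condition.

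The positive results use one operation. If we lower an agent's utility everywhere except at the bundle it receives, strategy-proofness keeps that bundle fixed and non-bossiness keeps everyone else's fixed. This can be done for one agent after another. We apply the operation to two outcomes at once, which turns a change in many reports into a choice made by a single agent. For public outcomes, a dichotomy then completes the argument. If some agent is torn between two of its best options, there is a dictator on a nearby open set. If this never happens in an open set, the mechanism is Lipschitz on a smaller one, and an agent who moves the outcome makes each other agent irrelevant on an entire half-space of its types.

Sec.~\ref{S:model} introduces the model. Sec.~\ref{S:results} presents three lemmas on incentives (Sec.~\ref{S:lemmas}) and the results for public outcomes (Sec.~\ref{S:public}) and private goods (Sec.~\ref{S:private}). Sec.~\ref{S:discussion} discusses scope and earlier work. Proofs not given in the text are in the appendix.

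\section{Model}\label{S:model}

The set of agents is $N:=\{1,\dots,n\}$, with $n\geq2$. Agent $i$ consumes a point of a compact convex set $X_i\subset\R^{l_i}$ with non-empty interior. Let $C^2(X_i)$ be the space of restrictions to $X_i$ of twice continuously differentiable functions, with the norm
\[
\|v\|:=\max|v|+\max|\nabla v|+\max|\nabla^2v|,
\]
where matrices carry the operator norm. The admissible utility functions of agent $i$ form a non-empty open set $U_i\subseteq C^2(X_i)$. Let $U:=\prod_iU_i$. A \emph{box} is a subset $W=\prod_iW_i$ of $U$ in which each $W_i$ is an open ball.

A \emph{mechanism} is an arbitrary function $f=(f_i)_{i\in N}:U\to\prod_iX_i$. It is
\begin{enumerate}
\item \emph{strategy-proof} if $u_i(f_i(u))\geq u_i(f_i(v_i,u_{-i}))$ for all $u\in U$, $i\in N$, and $v_i\in U_i$;
\item \emph{non-bossy} if $f_i(v_i,u_{-i})=f_i(u)$ implies $f(v_i,u_{-i})=f(u)$;
\item \emph{public} if all the $X_i$ equal one set $X\subset\R^l$ and all the $f_i$ coincide.
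\end{enumerate}
We regard a public mechanism as a function $f:U\to X$. Each public mechanism is non-bossy. Feasibility constraints only restrict the range of $f$, so our positive results hold under any of them.

\begin{definition}
Agent $i$ is a \emph{dictator on a box $W$} if $u_i(f_i(u))\geq u_i(f_i(v))$ for all $u,v\in W$. The mechanism is \emph{locally dictatorial at $u$} if some box containing $u$ has a dictator.
\end{definition}

If $f$ is strategy-proof, $i$ is a dictator on $W$ if and only if $u_i(f_i(u))$ does not depend on $u_{-i}$ in $W$. Necessity is immediate. For sufficiency, note that $u_i(f_i(u))=u_i(f_i(u_i,v_{-i}))\geq u_i(f_i(v))$. In particular, the first agent of a serial dictatorship is a dictator.

We measure sets of profiles, and take derivatives, along linear perturbations. For $t=(t_i)_{i\in N}\in\prod_i\R^{l_i}$, let $u_i+t_i$ be the function $z\mapsto u_i(z)+t_i\cdot z$, and let $u+t$ be the corresponding profile. A statement holds at \emph{almost every profile} if, for each $u\in U$, it holds at $u+t$ for Lebesgue-almost every $t$ with $u+t\in U$.\footnote{This follows the idea of prevalence of Hunt, Sauer, and Yorke (1992).} The mechanism is \emph{differentiable at $u$} if $t\mapsto f(u+t)$ is differentiable at $0$. At such a profile we write
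\[
A_{ji}:=\frac{\partial f_j(u+t)}{\partial t_i}\Big|_{t=0},\qquad p_j:=\nabla u_j(f_j(u)).
\]

\begin{definition}[after Satterthwaite and Sonnenschein, 1981]
Let $f$ be differentiable at $u$ and let $i\neq j$. Agent $i$ \emph{affects} $j$ at $u$ if $A_{ji}\neq0$, and \emph{affects the utility of} $j$ at $u$ if $p_j^\top A_{ji}\neq0$.\footnote{Nothing is lost by using only linear perturbations. Let $f$ be strategy-proof and non-bossy, with a Fr\'echet derivative at $u$, and let $x:=f(u)$. If $\nabla v_i(x_i)=0$, then for large $K$ both $v_i-K|\cdot-x_i|^2$ and $-K|\cdot-x_i|^2$ are maximized only at $x_i$. By Lemma~\ref{L:mono}, the derivative vanishes in these two directions, and hence in direction $v_i$.}
\end{definition}

Lipschitz and H\"older conditions on $f$ refer to the norms $\|\cdot\|$.

\section{Results}\label{S:results}

\subsection{Three consequences of strategy-proofness}\label{S:lemmas}

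Let $f$ be strategy-proof, and let $u$ and $v$ differ only in the report of agent $j$. Adding the two incentive constraints of $j$ gives
\begin{equation}\label{E:two}
(v_j-u_j)(f_j(v))\geq(v_j-u_j)(f_j(u)).
\end{equation}
The first lemma is the familiar monotonicity property of Muller and Satterthwaite (1977) and Dasgupta, Hammond, and Maskin (1979), in the form that we need.

\begin{lemma}\label{L:mono}
Let $f$ be strategy-proof and non-bossy, $u,v\in U$, and $x:=f(u)$. If $x_j$ is the unique maximizer of $v_j-u_j$ on $X_j$ for each $j$ with $v_j\neq u_j$, then $f(v)=x$.
\end{lemma}

\begin{proof}
Replace the reports one at a time. At each step, the agent whose report changes keeps its bundle by \eqref{E:two}, and the others keep theirs by non-bossiness.
\end{proof}

The second lemma says that influence cannot return to its source. Varying the curvature of the other agents' utility functions is an idea of Satterthwaite and Sonnenschein (1981). We use it through exact comparisons of two outcomes, so that differentiability is needed at a single profile.

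\begin{lemma}\label{L:feedback}
Let $f$ be strategy-proof, non-bossy, and differentiable at $u$. Let $i=j_0,j_1,\dots,j_m$, with $m\geq1$, be distinct agents such that each affects the next at $u$. Then $j_m$ does not affect the utility of $i$ at $u$.
\end{lemma}

The third lemma relates effects on bundles to effects on utilities. It differentiates the envelope formula (see Rochet, 1987) with respect to another agent's report.

\begin{lemma}\label{L:envelope}
Let $f$ be strategy-proof, and let $x(t):=f(u+t)$ be Lipschitz on a product of open balls $T=\prod_kT_k$. Fix $i\neq j$ and a coordinate direction $e$ of $t_j$. Let
\[
V(t):=u_i(x_i(t))+t_i\cdot x_i(t),\qquad R_s(t):=\frac{V(t+se)-V(t)}{s}.
\]
Then $\nabla_{t_i}R_s(t)=(x_i(t+se)-x_i(t))/s$. For almost every $t_{-i}$, as $s\to0$, $R_s(\cdot,t_{-i})$ converges uniformly on $T_i$ to a Lipschitz function $G_e$, and for almost every $t_i$,
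\[
G_e(t_i)=p_i^\top A_{ij}e\quad\text{and}\quad\nabla G_e(t_i)=A_{ij}e,
\]
where the right-hand sides are evaluated at $u+t$.
\end{lemma}

\subsection{Public outcomes}\label{S:public}

On large domains, a strategy-proof public mechanism whose range is not contained in a line is dictatorial (Zhou, 1991). This is false on small open domains.

\begin{example}[Voting along a curve]\label{Ex:median}
Let $n=3$ and $X=[-1,1]^2$, and let each $U_i$ be a small ball around $-|z|^2$. Each admissible utility function is strictly concave along the parabola $s\mapsto(s,s^2)$. Choosing the median of the three peaks on the parabola is therefore strategy-proof (Moulin, 1980). The range is not contained in a line, and no agent is a dictator on $U$. Near a profile with three distinct peaks, the median voter is a dictator. Near a profile with three equal peaks, nobody is.
\end{example}

A general theorem must thus let the dictator vary and must allow exceptional profiles. No further qualification is needed.

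\begin{theorem}[Local dictatorship]\label{T:public}
Each strategy-proof public mechanism is locally dictatorial on an open dense subset of $U$.
\end{theorem}

We use option sets, as in Barber\`a and Peleg (1990). Let $O_i(u_{-i})$ be the closure of $\{f(v_i,u_{-i}):v_i\in U_i\}$. By strategy-proofness, $f(u)$ maximizes $u_i$ on this compact set. Agent $i$ \emph{has a tie at $u$} if $u_i$ has two distinct maximizers on $O_i(u_{-i})$. In the next two lemmas, $f$ is a strategy-proof public mechanism and $W$ is a box.

\begin{lemma}\label{L:tie}
If some agent has a tie at some profile in $W$, then $W$ contains a box that has a dictator.
\end{lemma}

\begin{lemma}\label{L:notie}
If no agent has a tie at any profile in $W$, then $W$ contains a box on which $f$ is a function of one agent's report.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:public}]
The set of profiles at which $f$ is locally dictatorial is a union of boxes, so it is open. If $f$ is a function of one agent's report on a box, that agent is a dictator there. By Lemmas~\ref{L:tie} and~\ref{L:notie}, the set meets every box.
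\end{proof}

An open dense set may have small measure. The next result gives a counterpart of Theorem~\ref{T:public} in terms of measure.

\begin{proposition}\label{P:diff}
Each strategy-proof public mechanism is differentiable at almost every profile.
\end{proposition}

\begin{corollary}\label{C:first}
Under each strategy-proof public mechanism, at almost every profile there is an agent whose utility no other agent affects.
\end{corollary}

\begin{proof}
Let $f$ be differentiable at $u$. If the derivative is zero, any agent will do. Otherwise $\partial f/\partial t_i\neq0$ for some $i$. Since the outcome is public, $i$ affects every other agent. By Lemma~\ref{L:feedback}, none of them affects the utility of $i$.
\end{proof}

\subsection{Private goods}\label{S:private}

\subsubsection{The first-order hierarchy}

We return to general mechanisms.

\begin{theorem}[Acyclicity]\label{T:lip}
Let $f$ be strategy-proof and non-bossy.
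\begin{enumerate}
\item At each profile at which $f$ is differentiable, the relation ``affects the utility of'' is acyclic.
\item If $f$ is locally Lipschitz, then at almost every profile $f$ is differentiable and the relation ``affects'' is acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
An agent who affects the utility of another also affects that agent. So statement~1 follows from Lemma~\ref{L:feedback}. In statement~2, differentiability follows from Rademacher's theorem. The gradient of a Lipschitz function vanishes almost everywhere on its zero set. By Lemma~\ref{L:envelope} and Fubini's theorem, at almost every profile, $p_i^\top A_{ij}e=0$ implies $A_{ij}e=0$ for all $i\neq j$ and all coordinate directions $e$ of $t_j$. At these profiles the two relations coincide.
\end{proof}

The acyclicity theorem of Satterthwaite and Sonnenschein (1981) is a special case. A mechanism that is continuously differentiable on an open set is locally Lipschitz there, and a cycle at one profile would persist on a neighborhood.

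\subsubsection{Mechanisms with no hierarchy}

Theorem~\ref{T:public} does not extend to private goods, and the Lipschitz condition in Theorem~\ref{T:lip} is sharp on the H\"older scale.

\begin{theorem}[No hierarchy]\label{T:counter}
Let $n=2$ and $X_1=X_2=[0,6]^2$. Let each $U_i$ consist of all functions in $C^2(X_i)$ with positive partial derivatives and negative definite Hessian.
\begin{enumerate}
\item There is a locally Lipschitz, strategy-proof, and non-bossy mechanism under which no box has a dictator.
\item There is a strategy-proof and non-bossy mechanism that is locally H\"older of each exponent $\alpha<1$ and such that, at almost every profile $u$, for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$,
\[
\limsup_{t_i\to0}\frac{u_j(f_j(u_i+t_i,u_j))-u_j(f_j(u))}{|t_i|}=+\infty.
\]
\end{enumerate}
\end{theorem}

In the construction, each agent picks a point on a concave budget frontier whose shape depends on the point picked by the other. One can picture the agents as disclosing their points in turns, with increasing precision. A disclosure changes the other agent's frontier only in ways that leave that agent's earlier disclosures optimal. This resembles serial cost sharing (Moulin and Shenker, 1992), where an agent's cost share does not respond to changes in demands above its own. Here the turns can alternate indefinitely, and each open set of profiles contains turns of both agents.

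Both mechanisms depend only on the ordinal preferences reported. They can be embedded in an exchange economy by giving the rest of the endowment to a third agent whose report is ignored.

\section{Discussion and concluding remarks}\label{S:discussion}

\subsection{Small externalities}

Each allocation problem becomes a public one if the outcome is taken to be the entire allocation. Selfish utility functions do not form an open set on this larger outcome space, which is why Theorems~\ref{T:public} and~\ref{T:counter} are compatible. Suppose, however, that the designer must allow for all smooth externalities of norm less than some $\varepsilon>0$. The domain is then open, and Theorem~\ref{T:public} applies however small $\varepsilon$ is. Near a generic profile, one agent chooses the whole allocation from a fixed menu, and the others can at most break its ties. Non-bossiness does not have to be assumed.

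\subsection{Other approaches}

Dictatorship theorems for public outcomes that assume no smoothness were proved by Barber\`a and Peleg (1990) for all continuous preferences, by Zhou (1991) for large domains of convex preferences, and by Moreno and Moscoso (2013) for economies with public and private goods. Border and Jordan (1983) obtain dictatorship for unanimous rules on quadratic preferences that need not be separable. These theorems identify one dictator for the whole domain, and they use the freedom to make large changes in preferences. Example~\ref{Ex:median} shows that such a conclusion is not available on a general open domain. Chen and Wang (2026) also derive regularity from incentive constraints. They prove dictatorship for unanimous rules that choose a point on a strictly convex frontier, on the full domain of linear preferences. Theorem~\ref{T:public} has a local conclusion, but it requires no unanimity, no condition on the range, and no richness beyond openness.

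For private goods, Barber\`a and Jackson (1995) characterize strategy-proof exchange rules under further axioms, which include anonymity when there are more than two agents. Goswami, Mitra, and Sen (2014) and Momi (2017) obtain forms of dictatorship from efficiency. Theorem~\ref{T:counter} shows that strategy-proofness, non-bossiness, and Lipschitz continuity alone do not produce a dictator, even locally.

\subsection{Conclusion}

For public outcomes, generic local dictatorship follows from incentives alone. For private goods it depends on the smoothness of the mechanism, and its first-order form extends to Lipschitz but not to H\"older mechanisms. We leave two questions open. One is whether the closed nowhere dense set excluded in Theorem~\ref{T:public} is always null; Corollary~\ref{C:first} gives only a first-order statement at almost every profile. The other is whether some form of Theorem~\ref{T:public} holds for the public component of the outcome when agents also consume private goods.

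\appendix
\section{Proofs}

Besides the theorems of Brouwer, Fubini, and Rademacher, we use two results on a map $g$ from an open subset of a Euclidean space to a Euclidean space.
\begin{itemize}
\item \emph{Stepanov's theorem} (Federer, 1969, 3.1.9). The map $g$ is differentiable at almost every point $t$ at which $\limsup_{t'\to t}|g(t')-g(t)|/|t'-t|<\infty$.
\item \emph{Mignot's theorem} (Mignot, 1976; see also Alberti and Ambrosio, 1999). If the two spaces coincide and $g$ is monotone, i.e., $(t'-t)\cdot(g(t')-g(t))\geq0$ for all $t,t'$, then $g$ is differentiable almost everywhere.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{L:feedback}]
Let $x:=f(u)$. For $h\in\prod_k\R^{l_k}$, let $\xi_j(h):=\sum_kA_{jk}h_k$. Choose $\rho>0$ such that the function $u_j(z)-\frac12(z-x_j)^\top H(z-x_j)$ belongs to $U_j$ for each $j$ and each symmetric $H$ with $|H|\leq2\rho$. For $S\subseteq N\setminus\{i\}$, let $E_S$ be the space of vectors $h$ that vanish outside $S\cup\{i\}$, and let
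\[
\Omega_S:=\{h\in E_S:|h_j|^2<-\rho\,h_j\cdot\xi_j(h)\text{ for each }j\in S\}.
\]
This set is open in $E_S$.

\emph{Step 1: $p_i\cdot\xi_i(h)=0$ for each $h\in\Omega_S$.} For small $s>0$, let $t:=sh$, $y:=f(u+t)$, and $d_j:=y_j-x_j=s\xi_j(h)+o(s)$. Then $|t_j|^2<-\rho\,t_j\cdot d_j$ for each $j\in S$. For these agents, let
\[
H_j:=\frac{t_jt_j^\top}{-t_j\cdot d_j}+\rho\Big(\mathrm{Id}-\frac{d_jd_j^\top}{|d_j|^2}\Big),\qquad
v_j(z):=u_j(z)-\tfrac12(z-x_j)^\top H_j(z-x_j).
\]
Both terms of $H_j$ are positive semidefinite, and their kernels meet only at $0$ because $t_j\cdot d_j\neq0$. So $H_j$ is positive definite. Moreover, $|H_j|\leq2\rho$ and $H_jd_j=-t_j$. Hence $v_j\in U_j$, the function $v_j-u_j$ is maximized only at $x_j$, and $v_j-(u_j+t_j)$ is maximized only at $y_j$. Let $v_j:=u_j$ for $j\notin S\cup\{i\}$. By Lemma~\ref{L:mono},
\[
f(u_i,v_{-i})=x\quad\text{and}\quad f(u_i+t_i,v_{-i})=y.
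\]
The incentive constraints of $i$ now give $0\leq u_i(x_i)-u_i(y_i)\leq t_i\cdot d_i=O(s^2)$. Divide by $s$ and let $s\to0$.

\emph{Step 2: $\Omega_S\neq\emptyset$ for $S=\{j_1,\dots,j_m\}$.} Let $S_r:=\{j_1,\dots,j_r\}$. We have $\Omega_{S_0}=E_{S_0}$. Suppose that $\Omega_{S_{r-1}}\neq\emptyset$, and write $j:=j_r$. Since $j_{r-1}$ affects $j$, the linear map $\xi_j$ is not zero on $E_{S_{r-1}}$. So $w:=\xi_j(h)\neq0$ for some $h$ in the open set $\Omega_{S_{r-1}}$. Change $h_j$ from $0$ to $-\varepsilon w$. For small $\varepsilon>0$, the earlier strict inequalities are preserved. The new one reads $\varepsilon^2|w|^2<\rho\varepsilon|w|^2+O(\varepsilon^2)$, which also holds. Thus $\Omega_{S_r}\neq\emptyset$.

The linear function $p_i\cdot\xi_i$ vanishes on a non-empty open subset of $E_{S_m}$, and hence on all of $E_{S_m}$. In particular, $p_i^\top A_{ij_m}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:envelope}]
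By strategy-proofness,
\[
(t_i'-t_i)\cdot x_i(t)\leq V(t_i',t_{-i})-V(t)\leq(t_i'-t_i)\cdot x_i(t_i',t_{-i}).
\]
Since $x$ is continuous, $\nabla_{t_i}V=x_i$. This gives the formula for $\nabla_{t_i}R_s$, which is therefore bounded by the Lipschitz constant of $x$.

For almost every $t_{-i}$, the map $x$ is differentiable at $(t_i,t_{-i})$ for almost every $t_i$. At these points, $R_s\to p_i^\top A_{ij}e$ and $\nabla_{t_i}R_s\to A_{ij}e$. Functions with a common Lipschitz constant that converge on a dense subset of a ball converge uniformly to a Lipschitz function. By dominated convergence, the weak gradient of this limit is $A_{ij}e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:tie}]
For a function $g$, we write $u+g$ for the profile $(u_j+g)_{j\in N}$.

\emph{Step 1: isolating a tie.} Let agent $i$ have a tie between $x$ and $y$ at $u\in W$. Let $\phi(z):=|z-x|^2|z-y|^2$, and choose $\kappa>0$ with $\bar u:=u-\kappa\phi\in W$. Let $P$ and $Q$ be any disjoint closed neighborhoods of $x$ and $y$ in $X$. Let $\psi:X\to[0,1]$ be smooth, equal to $0$ on $P$, and equal to $1$ on $Q$. We claim that, for each $\sigma>0$ with $\bar u\pm\sigma\psi\in W$,
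\begin{equation}\label{E:limits}
\begin{aligned}
\operatorname{dist}(f(v),\{x,y\})&\to0&&\text{as }v\to\bar u,\\
f(v)&\to x&&\text{as }v\to\bar u-\sigma\psi,\\
f(v)&\to y&&\text{as }v\to\bar u+\sigma\psi.
\end{aligned}
\end{equation}
Here $v$ may equal the limit profile.

Each of the three limit profiles has the form $u+g$, where the set $K$ of maximizers of $g$ on $X$ is $\{x,y\}$, $\{x\}$, and $\{y\}$, respectively. The points of $K$ maximize $u_i$ on $O_i(u_{-i})$. So $K$ is also the set of maximizers of $u_i+g$ on $O_i(u_{-i})$. Let $v\to u+g$. The outcome $f(v_i,u_{-i})$ maximizes $v_i$ on this compact set, so it approaches $K$. Now replace the other reports one at a time. By \eqref{E:two}, replacing $u_j$ by $v_j$ lowers the value of $g$ at the outcome by at most $2\|v_j-u_j-g\|$. Hence $g(f(v))\to\max g$, which proves \eqref{E:limits}.

By \eqref{E:limits}, on each small enough box $W'\subseteq W$ centered at $\bar u$, all outcomes lie in $P\cup Q$. Given such a box, we take $\sigma>0$ small enough that $\bar u_j+s\psi\in W_j'$ for all $j$ and all $|s|\leq\sigma$.

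\emph{Step 2: there is a tie in $W$ between two outcomes that every other agent ranks strictly.} We look for a pivotal agent, as in Barber\`a (1983). Let $\delta_j:=\bar u_j(y)-\bar u_j(x)$, and choose $\sigma$ different from each $|\delta_j|$. For $s\in[-\sigma,\sigma]^n$, let $u^s:=(\bar u_j+s_j\psi)_{j\in N}$.

We first show that $z:=f(u^s)$ is $x$ or $y$. Suppose that $z\in P$. For small $\eta>0$, the profile $\bar u-\sigma\psi-\eta|\cdot-z|^2$ is obtained from $u^s$ by adding the functions $-(\sigma+s_j)\psi-\eta|\cdot-z|^2$, each of which is maximized only at $z$. By Lemma~\ref{L:mono}, its outcome is $z$. Letting $\eta\to0$ in \eqref{E:limits} gives $z=x$. Symmetrically, $z\in Q$ implies $z=y$.

Raise the coordinates of $s$ from $-\sigma$ to $\sigma$, one at a time. By \eqref{E:limits}, the outcome starts at $x$ and ends at $y$. So at some step an agent $k$ moves it from $x$ to $y$. The incentive constraints of $k$ give $\delta_k-\sigma\leq0\leq\delta_k+\sigma$. Keep the other coordinates as they are at this step, and set $s_k:=-\delta_k$. At $u^s$, both $x$ and $y$ are options of $k$, one of them is the outcome, and $k$ is indifferent between them. So $k$ has a tie. For $j\neq k$, $u^s_j(y)-u^s_j(x)=\delta_j\pm\sigma\neq0$.

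\emph{Step 3: the agent with such a tie is a dictator nearby.} Apply Step~1 afresh to a tie as in Step~2, and call its agent $i$. Then $\bar u_j(x)\neq\bar u_j(y)$ for each $j\neq i$. Take $P$ and $Q$, and then $W'$, small enough that the following holds for each $j\neq i$: either every function in $W_j'$ ranks all of $P$ strictly above all of $Q$, or every function in $W_j'$ does the reverse. By strategy-proofness, no $j\neq i$ can move the outcome between $P$ and $Q$ within $W'$. Thus each report in $W_i'$ \emph{leads to} $P$ or to $Q$, regardless of the reports in $W'_{-i}$.

By \eqref{E:limits}, there is a ball $B$ centered at $\bar u_i$ such that, for each $v_i\in B$, we have $v_i+s\psi\in W_i'$ for all $|s|\leq\sigma$, the report $v_i-\sigma\psi$ leads to $P$, and $v_i+\sigma\psi$ leads to $Q$. For $v\in B\times W'_{-i}$, the set $O_i(v_{-i})$ therefore meets both $P$ and $Q$. Let
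\[
m_P(v):=\max_{O_i(v_{-i})\cap P}v_i,\qquad m_Q(v):=\max_{O_i(v_{-i})\cap Q}v_i.
\]
For $|s|\leq\sigma$, the report $v_i+s\psi$ leads to $P$ if $s<m_P(v)-m_Q(v)$, and to $Q$ if $s>m_P(v)-m_Q(v)$. Hence
\[
m_P(v)-m_Q(v)=\sup\{s\in[-\sigma,\sigma]:v_i+s\psi\text{ leads to }P\},
\]
which does not depend on $v_{-i}$.

Let $B'\subseteq B$ be a ball centered at $\bar u_i$ such that $(1-\psi)v_i+\psi\bar u_i\in B$ for each $v_i\in B'$. Fix $v_{-i},v'_{-i}\in W'_{-i}$. For $v_i\in B$, let
\[
\Delta(v_i):=m_P(v_i,v_{-i})-m_P(v_i,v'_{-i})=m_Q(v_i,v_{-i})-m_Q(v_i,v'_{-i}).
\]
The first expression depends only on the restriction of $v_i$ to $P$, and the second only on its restriction to $Q$. The function $(1-\psi)v_i+\psi\bar u_i$ equals $v_i$ on $P$ and $\bar u_i$ on $Q$. So $\Delta(v_i)=\Delta(\bar u_i)$ for each $v_i\in B'$. Since $\Delta(\lambda\bar u_i)=\lambda\Delta(\bar u_i)$ for $\lambda$ near $1$, this constant is zero.

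Thus $m_P$ and $m_Q$ do not depend on $v_{-i}$ in $B'\times W'_{-i}$, and neither does $v_i(f(v))=\max\{m_P(v),m_Q(v)\}$. Agent $i$ is a dictator on this box.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:notie}]
\emph{Step 1: $f$ is Lipschitz on a smaller box.} Let $W'$ be the box with the same center as $W$ and half its radii. Choose $\kappa>0$ such that $u_i+\kappa|\cdot-w|^2\in W_i$ for all $i$, $u_i\in W_i'$, and $w\in X$. Fix $u\in W'$ and $i\in N$, and let $x:=f(u)$.

We adapt the fixed-point argument for Chebyshev sets (Vlasov, 1961). Since there are no ties in $W$, the function $u_i+\kappa|\cdot-w|^2$ has a unique maximizer on $O_i(u_{-i})$ for each $w\in X$. This maximizer is a continuous function of $w$, so it has a fixed point $w$. Then $w\in O_i(u_{-i})$ and $u_i(z)+\kappa|z-w|^2\leq u_i(w)$ for each $z\in O_i(u_{-i})$. It follows that $w=x$. For $v_i\in U_i$ and $y:=f(v_i,u_{-i})$, we have $v_i(y)\geq v_i(x)$, so
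\[
\kappa|y-x|^2\leq u_i(x)-u_i(y)\leq(v_i-u_i)(y)-(v_i-u_i)(x).
\]
Hence $|y-x|\leq\|v_i-u_i\|/\kappa$, and $f$ is Lipschitz on $W'$. By Taylor's theorem, the same inequality gives, for $u\in W'$,
\begin{equation}\label{E:gradient}
\|v_i-u_i\|\leq\kappa\ \text{ and }\ \nabla v_i(f(u))=\nabla u_i(f(u))\quad\Longrightarrow\quad f(v_i,u_{-i})=f(u).
\end{equation}

From now on, fix $u\in W'$ and let $x(t):=f(u+t)$. Let $T$ be any product of open balls with $u+T\subseteq W'$, and fix $i\neq j$. Steps~2 and~3 show that $T$ contains a product of open balls on which $x$ is independent of $t_i$ or is independent of $t_j$.

\emph{Step 2: half-spaces.} For an open ball $B\subseteq T_i$, let
\[
C_B:=\{t_{-i}\in T_{-i}:x(\cdot,t_{-i})\text{ is constant on }B\}.
\]
This set is closed in $T_{-i}$. Let $e$ be a coordinate direction of $t_j$. The points of $C_B$ that are isolated in $C_B$ along direction $e$ form a Borel set that meets each line in that direction in a countable set. So they form a null set.

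Call $t_{-i}$ \emph{good} if, for each $e$, the conclusion of Lemma~\ref{L:envelope} holds at $t_{-i}$, and $t_{-i}$ avoids this null set for each ball $B$ with rational center and radius. Almost every $t_{-i}$ is good. Fix a good $t_{-i}$ and a direction $e$.

At almost every $t_i$ with $G_e(t_i)\neq0$, agent $j$ affects the utility of $i$. By Lemma~\ref{L:feedback}, $i$ does not affect $j$ there. Since the outcome is public, $\partial x/\partial t_i=0$. Being Lipschitz, $x(\cdot,t_{-i})$ is thus locally constant on the open set $\{G_e\neq0\}$.

Let $B$ be a rational ball in this open set. Then $t_{-i}\in C_B$. Since $t_{-i}$ is good, there are non-zero $s_m\to0$ with $t_{-i}+s_me\in C_B$. By Lemma~\ref{L:envelope}, each $R_{s_m}(\cdot,t_{-i})$ has constant gradient on $B$. So the limit $G_e$ is affine on $B$.

It follows that, on each component $\Gamma$ of $\{G_e\neq0\}$, the function $|G_e|$ equals an affine function $\lambda$. The set $\Gamma$ is open, and by continuity of $G_e$ it is closed in the convex set $T_i\cap\{\lambda>0\}$. Hence $\Gamma=T_i\cap\{\lambda>0\}$. We have shown:
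\begin{quote}
$(*)$ If $t_{-i}$ is good and $G_e(t_i)\neq0$, then $x(\cdot,t_{-i})$ is constant on the intersection of $T_i$ with an open half-space that contains $t_i$.
\end{quote}

\emph{Step 3: one of the two agents is irrelevant.} Let $r$ be the radius of $T_i$, and let $T_i'$ be the concentric ball of radius $r/2$. An open half-space that meets $T_i'$ contains an open ball of radius $r/4$ inside $T_i$. There is a finite family $\mathcal B$ of open balls in $T_i$ such that each ball of radius $r/4$ in $T_i$ contains a member of $\mathcal B$.

If $C_B$ has non-empty interior for some $B\in\mathcal B$, then $x$ is independent of $t_i$ on $B\times\operatorname{int}C_B$. Otherwise, the finite union $\bigcup_{B\in\mathcal B}C_B$ is closed and nowhere dense, so it misses some product of open balls $T'_{-i}\subseteq T_{-i}$. By $(*)$, for each good $t_{-i}\in T'_{-i}$ and each $e$, the function $G_e$ vanishes on $T_i'$. By Lemma~\ref{L:envelope}, $\partial x/\partial t_j=0$ almost everywhere on $T_i'\times T'_{-i}$. So $x$ is independent of $t_j$ there.

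\emph{Step 4: from linear perturbations to a box.} Apply Steps~2 and~3 to each pair of agents in turn, shrinking $T$ each time. On the final product, $x$ depends on the parameter of at most one agent. After moving $u$ to the center of this product, we have $u\in W'$ and an agent $i$ such that $f(u+t)=f(u_i+t_i,u_{-i})$ for all small $t$.

Let $v$ be close to $u$, let $y:=f(v)$, and let $t_k:=\nabla(v_k-u_k)(y)$ for each $k\in N$. Then $t$ is small, and $u_k+t_k$ is close to $v_k$ and has the same gradient at $y$. Applying \eqref{E:gradient} to one agent at a time gives $f(u+t)=y$. Hence $f(u_i+t_i,u_{-i})=y$, and one more application of \eqref{E:gradient} gives $f(v_i,u_{-i})=y$. Thus $f(v)=f(v_i,u_{-i})$ on a box around $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:diff}]
For $\tau\in\R^l$, let $\tau\mathbf 1:=(\tau,\dots,\tau)$. Fix $u\in U$. Applying \eqref{E:two} to one agent at a time shows that $\tau\mapsto f(u+\tau\mathbf 1)$ is monotone. By Mignot's theorem, this map is differentiable almost everywhere.

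Suppose that it is differentiable at $0$, and let $x:=f(u)$. Then there is $C$ with $|f(u+\tau\mathbf 1)-x|\leq C|\tau|$ for small $\tau$. For small $\kappa>0$, let $w_j:=u_j+\kappa|\cdot-x|^2$ for each $j$, and let $y:=f(w)$. The function $u_j+2\kappa(y-x)$ equals $w_j-\kappa|\cdot-y|^2$ up to a constant. By Lemma~\ref{L:mono}, $y=f(u+2\kappa(y-x)\mathbf 1)$. So $|y-x|\leq2\kappa C|y-x|$, and $y=x$ when $\kappa$ is small enough. Fix such a $\kappa$.

Now move from $w$ to $u+t$, one agent at a time, and let $z_0=x,z_1,\dots,z_n$ be the successive outcomes. Up to a constant, $(u_j+t_j)-w_j$ equals $-\kappa|\cdot-x-t_j/(2\kappa)|^2$. By \eqref{E:two}, $z_j$ is at least as close to $x+t_j/(2\kappa)$ as $z_{j-1}$ is. Hence $|z_j-x|\leq|z_{j-1}-x|+|t_j|/\kappa$, and
\begin{equation}\label{E:calm}
|f(u+t)-f(u)|\leq\frac1\kappa\sum_{j\in N}|t_j|.
\end{equation}

Finally, take any $u\in U$. Let $T:=\{t:u+t\in U\}$ and
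\[
L_m:=\{t\in T:|f(u+t')-f(u+t)|\leq m|t'-t|\text{ for each }t'\in T\}.
\]
Each $L_m$ is closed in $T$: if $t^k\in L_m$ and $t^k\to t\in T$, then $f(u+t^k)\to f(u+t)$, and the inequalities pass to the limit. So $T\setminus\bigcup_mL_m$ is a Borel set. By Mignot's theorem and \eqref{E:calm}, it meets each translate of the subspace $\{\tau\mathbf 1:\tau\in\R^l\}$ in a set that is null in that translate. By Fubini's theorem it is null, and Stepanov's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Let $I:=[-1,1]$. Throughout, $\{i,j\}=\{1,2\}$, and $k\equiv i$ means that $k$ and $i$ have the same parity.

\emph{Step 1: frontiers.} A \emph{frontier} is a $C^1$ function $F:I\to[-\frac12,\frac12]$ with $F'(-1)=1$, $F'(1)=-1$, and
\[
\tfrac12(q'-q)\leq F'(q)-F'(q')\leq\tfrac32(q'-q)\quad\text{whenever }q<q'.
\]
It determines the curve of bundles $\gamma_F(q):=(3+F(q)+q,\ 3+F(q)-q)$.

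Let $u_i\in U_i$, $c:=\min(\partial_1u_i+\partial_2u_i)>0$, and $h:=u_i\circ\gamma_F$. Then $h'$ is Lipschitz, $h''\leq-c/2$ almost everywhere, and $h'(-1)>0>h'(1)$. So $h$ has a unique maximizer, which is interior and is the unique zero of $h'$. We call it the \emph{best point} of $u_i$ on $F$. Note that $h'(q)$ depends on $F$ only through $F(q)$ and $F'(q)$. A uniform change of size $\delta$ in $h'$ moves its zero by at most $2\delta/c$. So, locally in $u_i$, the best point is a Lipschitz function of $u_i$ and of $F$, where frontiers carry the $C^1$ norm.

\emph{Step 2: the data of the construction.} A \emph{Cantor set} is a non-empty compact nowhere dense subset of $\R$ without isolated points. Suppose that we are given, for $k\geq1$:
\begin{enumerate}
\item[(a)] Cantor sets $Z_1\subseteq Z_2\subseteq\dots\subseteq I$ that contain $\pm1$ and whose union is dense in $I$;
\item[(b)] functions $b_k\in C^2(I)$ with $b_k\geq0$, zero set $Z_k$, and $\|b_k\|\leq2^{-k-1}$;
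\item[(c)] continuous functions $a_k:I\to[0,1]$ that are constant on each component of $I\setminus Z_{k+1}$.
\end{enumerate}
Functions as in (b) exist because each closed set is the zero set of a smooth non-negative function. Since $Z_k$ has no isolated points, $b_k'=0$ on $Z_k$. Define
\[
F_i(q,r):=-\frac{q^2}{2}+\sum_{k\equiv i}b_k(q)\,a_k(r).
\]
For each $r\in I$, $F_i(\cdot,r)$ is a frontier. Given $u_i$, let $\beta_i(r)$ be its best point on $F_i(\cdot,r)$.

Let $Z_0:=\emptyset$. A set \emph{separates} two points if one of its elements lies strictly between them. We claim:
\begin{quote}
$(**)$ Let $k\geq1$ and $k\equiv i$, and suppose that $Z_{k-1}$ does not separate $r$ and $r'$. Then $F_i(\cdot,r)$ and $F_i(\cdot,r')$ have the same values and slopes on $Z_k$, and $Z_k$ does not separate $\beta_i(r)$ and $\beta_i(r')$.
\end{quote}
Indeed, a term of $F_i$ with index $m<k$ has $m+1\leq k-1$, so $a_m(r)=a_m(r')$ by (c). A term with index $m\geq k$ vanishes on $Z_k$, together with its slope. This proves the first assertion. The two objectives therefore have the same derivative at each point of $Z_k$. At a point strictly between their maximizers, these derivatives would have opposite signs. This proves the second.

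\emph{Step 3: the mechanism.} Fix $u_j$, and let
\[
\Phi_i(q):=F_i(q,\beta_j(q)),\qquad\zeta(q):=\partial_1F_i(q,\beta_j(q)).
\]
We show that $\Phi_i$ is a frontier with $\Phi_i'=\zeta$. Let $q<q'$, $r:=\beta_j(q)$, and $r':=\beta_j(q')$. By (a), there is a least $k\geq1$ with $k\equiv i$ such that $Z_k$ separates $q$ and $q'$.

The set $Z_{k-1}$ does not separate $r$ and $r'$. This is trivial if $k=1$. If $k\geq2$, then $Z_{k-2}$ does not separate $q$ and $q'$, and we apply $(**)$ to agent $j$ and index $k-1$.

Take $s\in Z_k\cap(q,q')$. By $(**)$, $F_i(\cdot,r)$ and $F_i(\cdot,r')$ have the same value and slope at $s$. So the function that equals the first to the left of $s$ and the second to the right of $s$ is a frontier. Its value and slope are $(\Phi_i(q),\zeta(q))$ at $q$ and $(\Phi_i(q'),\zeta(q'))$ at $q'$. Hence
\[
\tfrac12(q'-q)\leq\zeta(q)-\zeta(q')\leq\tfrac32(q'-q),\qquad
\zeta(q')\leq\frac{\Phi_i(q')-\Phi_i(q)}{q'-q}\leq\zeta(q).
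\]
Thus $\Phi_i'=\zeta$. Since $\zeta(-1)=1$ and $\zeta(1)=-1$, $\Phi_i$ is a frontier.

The frontiers $\Phi_i$ and $F_i(\cdot,\beta_j(q))$ have the same value and slope at $q$. So $q=\beta_i(\beta_j(q))$ if and only if $q$ is the best point of $u_i$ on $\Phi_i$. Therefore, for each $u\in U$, the system
\[
q_1=\beta_1(q_2),\qquad q_2=\beta_2(q_1)
\]
has exactly one solution, and in this solution each $q_i$ is the best point of $u_i$ on $\Phi_i$. Define
\[
f_i(u):=\gamma_{F_i(\cdot,q_j)}(q_i)=\gamma_{\Phi_i}(q_i).
\]
The mechanism is strategy-proof because $\Phi_i$ does not depend on $u_i$. It is non-bossy because the bundle of $i$ determines $q_i$, which together with $u_j$ determines $q_j$ and the bundle of $j$.

\emph{Step 4: three properties.} Let $[a]_\alpha$ denote the H\"older seminorm of exponent $\alpha\in(0,1]$.

(i) \emph{If $\sum_k\|b_k\|[a_k]_\alpha<\infty$, then $f$ is locally H\"older of exponent $\alpha$.} By Step~1, a change of size $\delta$ in $u_i$ moves $q_i$ and the bundle of $i$ by $O(\delta)$. It thus changes $F_j(\cdot,q_i)$ by $O(\delta^\alpha)$ in the $C^1$ norm, and so it moves $q_j$ and the bundle of $j$ by $O(\delta^\alpha)$. The constants are locally uniform in $u$.

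(ii) \emph{Under the perturbation $t_i=\tau(\frac12,-\frac12)$, the point $q_i$ is an increasing bi-Lipschitz function of $\tau$.} The perturbation adds $\tau q$ to $h=u_i\circ\gamma_{\Phi_i}$, so $\tau=-h'(q_i)$, and Step~1 applies. Thus $i$ can move $q_i$ to any nearby point with a perturbation of proportional size. Moreover, by Fubini's theorem, $q_1$ and $q_2$ avoid any given null subset of $I$ at almost every profile.

(iii) \emph{Suppose that $i$ moves $q_i$ from $q$ to $q'$, and let $r:=\beta_j(q)$. If $F_j(r,q')-F_j(r,q)=\eta>0$, the utility of $j$ rises by at least $\eta\min(\partial_1u_j+\partial_2u_j)$.} Indeed, the point $r$ now gives $\eta$ more of each good, and $j$ receives its best point on $F_j(\cdot,q')$.

\emph{Step 5: statement 1.} Enumerate the open subintervals of $I$ with rational endpoints, and choose a Cantor set of positive measure in each. Let $Z_k$ be the union of the first $k$ of these sets and a fixed Cantor set in $I$ that contains $\pm1$. Choose $b_k$ as in (b), and let $a_k(r)$ be half the measure of $Z_{k+1}\cap[-1,r]$. Since $[a_k]_1\leq1/2$, the mechanism is locally Lipschitz by (i).

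Take any box and any agent $j$. The set $\bigcup_kZ_k$ is meager. So, by (ii), the box contains a profile at which $r:=q_j$ lies outside this set. Then $b_k(r)>0$ for each $k$. If $q<q'$, then $a_k(q)\leq a_k(q')$ for all $k$, with strict inequality for all large $k$. So $F_j(r,\cdot)$ is strictly increasing. By (ii) and (iii), agent $i$ can raise the utility of $j$ without leaving the box. Hence $j$ is not a dictator on it.

\emph{Step 6: statement 2.} Consider the symmetric Cantor set in $[0,1]$ whose $m$th stage consists of $2^m$ intervals of length $\ell_m:=2^{-m}/(m+1)$. It is null. An interval of length $\delta\in[\ell_{m+1},\ell_m)$ meets at most two intervals of stage $m$. So the associated Cantor function increases on it by at most $2^{1-m}\leq4(m+2)\delta$, where $m\leq\log_2(1/\delta)$. This function is therefore H\"older of each exponent below one.

Let $\chi:\R\to[0,1]$ be the continuous function of period one that equals $0$ on $[-\frac18,\frac18]$, equals $1$ on $[\frac38,\frac58]$, and is a rescaled copy of this Cantor function, or of its reflection, on each intermediate interval. Let $Y$ be the union of the corresponding copies of the Cantor set. Then $Y$ is null, $\chi$ is locally constant outside $Y$, and $[\chi]_\alpha<\infty$ for each $\alpha<1$.

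Let $Z_1\subset I$ be a null Cantor set that contains $\pm1$, and let $M_0:=1$. Given a null Cantor set $Z_k$, choose a smooth $\hat b_k\geq0$ with zero set $Z_k$. After multiplying it by a large constant, we may assume that $\{\hat b_k<1\}$ has measure at most $2^{-k}$. For an integer $M_k>M_{k-1}$, let
\[
a_k(r):=\chi(M_kr),\qquad b_k:=\frac{k}{M_k}\hat b_k,\qquad Z_{k+1}:=Z_k\cup\{r\in I:M_kr\in Y\}.
\]
Choose $M_k$ large enough that
\[
\|b_k\|\leq\frac{2^{-k-1}}{M_{k-1}},\qquad\|b_k\|\,M_k^{1-1/k}\leq2^{-k},
\]
and the points within distance $1/M_k$ of $Z_k$ have measure at most $2^{-k}$. The set $Z_{k+1}$ is again a null Cantor set, and conditions (a)--(c) hold. Since $[a_k]_\alpha\leq M_k^\alpha[\chi]_\alpha$, (i) shows that the mechanism is locally H\"older of each exponent $\alpha<1$. Note also that $\sum_{m>k}\|b_m\|\leq1/M_k$.

Call $s\in I$ \emph{typical} if
\begin{itemize}
\item $\hat b_k(s)\geq1$ and $\operatorname{dist}(s,Z_k)>1/M_k$ for all large $k$; and
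\item $a_k(s)=0$ for infinitely many odd $k$ and for infinitely many even $k$.
\end{itemize}
Almost every $s$ has the first property by the Borel--Cantelli lemma. For the second, fix $k_0$ and a parity, and consider the set on which $a_k\neq0$ for all $k\geq k_0$ of that parity. For each such $k$, it fills at most three quarters of each interval of length $1/M_k$. It thus has no density point, and it is null. By (ii), both $q_1$ and $q_2$ are typical at almost every profile.

Fix such a profile, and let $q:=q_i$ and $r:=q_j$. Take a large $k\equiv j$ with $a_k(q)=0$, and choose $q'\in(q,q+1/M_k)$ with $\chi(M_kq')=1$. The interval $[q,q']$ misses $Z_k$. So $q'\in I$, and $a_m(q')=a_m(q)$ for each $m<k$. Hence
\[
F_j(r,q')-F_j(r,q)\geq b_k(r)-\sum_{m>k}\|b_m\|\geq\frac{k-1}{M_k}.
\]
By (ii), agent $i$ reaches $q'$ with a perturbation of size $O(1/M_k)$. By (iii), the ratio in statement~2 is then at least a positive constant times $k-1$. Letting $k\to\infty$ along these indices completes the proof.
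\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Alberti, G., Ambrosio, L., 1999. A geometrical approach to monotone functions in $\R^n$. \emph{Mathematische Zeitschrift} 230, 259--316.

Barber\`a, S., 1983. Strategy-proofness and pivotal voters: A direct proof of the Gibbard--Satterthwaite theorem. \emph{International Economic Review} 24, 413--417.

Barber\`a, S., Jackson, M.O., 1995. Strategy-proof exchange. \emph{Econometrica} 63, 51--87.

Barber\`a, S., Peleg, B., 1990. Strategy-proof voting schemes with continuous preferences. \emph{Social Choice and Welfare} 7, 31--38.

Border, K.C., Jordan, J.S., 1983. Straightforward elections, unanimity and phantom voters. \emph{Review of Economic Studies} 50, 153--170.

Chen, S., Wang, P., 2026. Strategy-proof choice on strictly convex frontiers. arXiv:2609.26302.

Dasgupta, P., Hammond, P., Maskin, E., 1979. The implementation of social choice rules: Some general results on incentive compatibility. \emph{Review of Economic Studies} 46, 185--216.

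Federer, H., 1969. \emph{Geometric Measure Theory}. Springer.

Gibbard, A., 1973. Manipulation of voting schemes: A general result. \emph{Econometrica} 41, 587--601.

Goswami, M.P., Mitra, M., Sen, A., 2014. Strategy proofness and Pareto efficiency in quasilinear exchange economies. \emph{Theoretical Economics} 9, 361--381.

Hunt, B.R., Sauer, T., Yorke, J.A., 1992. Prevalence: A translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the American Mathematical Society} 27, 217--238.

Mignot, F., 1976. Contr\^ole dans les in\'equations variationelles elliptiques. \emph{Journal of Functional Analysis} 22, 130--185.

Momi, T., 2017. Efficient and strategy-proof allocation mechanisms in economies with many goods. \emph{Theoretical Economics} 12, 1267--1306.

Moreno, D., Moscoso, M.J., 2013. Strategy-proof allocation mechanisms for economies with public goods. \emph{Economic Theory} 52, 315--336.

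Moulin, H., 1980. On strategy-proofness and single peakedness. \emph{Public Choice} 35, 437--455.

Moulin, H., Shenker, S., 1992. Serial cost sharing. \emph{Econometrica} 60, 1009--1037.

Muller, E., Satterthwaite, M.A., 1977. The equivalence of strong positive association and strategy-proofness. \emph{Journal of Economic Theory} 14, 412--418.

Rochet, J.-C., 1987. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.

Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions. \emph{Journal of Economic Theory} 10, 187--217.

Satterthwaite, M.A., Sonnenschein, H., 1981. Strategy-proof allocation mechanisms at differentiable points. \emph{Review of Economic Studies} 48, 587--597.

Vlasov, L.P., 1961. Chebyshev sets in Banach spaces. \emph{Soviet Mathematics Doklady} 2, 1373--1374.

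Zhou, L., 1991. Impossibility of strategy-proof mechanisms in economies with pure public goods. \emph{Review of Economic Studies} 58, 107--119.

\endgroup
\end{document}
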